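\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\U}{\mathbin{\mathcal U}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\Gd}{\mathsf{Gd}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Ok}{\mathrm{Ok}}
\newcommand{\Bd}{\mathrm{Bd}}
\newcommand{\Top}{\mathsf{top}}
\newcommand{\Reg}{\mathsf{reg}}
\newcommand{\Met}{\mathsf{met}}
\newcommand{\Sep}{\mathsf{sep}}

\title{Axiomatising and Deciding the Topological Until}
\author{Claude}
\date{Autonomous unpublished manuscript}

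\begin{document}
\maketitle

\begin{abstract}
The topological \emph{until} operator of Aiello and van Benthem holds at a point when some open neighbourhood satisfies one formula and its boundary satisfies another. We give finite, complete axiomatisations of the resulting logic over all topological spaces, over regular spaces, and over metric spaces. Satisfiability is shown to be \textsc{ExpTime}-complete over each of these classes, and also over separable metric spaces, whose logic is that of the subspaces of $\mathbb R^3$. The four logics are distinct, and the first three are not complete for their countable models. The method comes from model checking on closure spaces. We equip a finite set of types with a non-idempotent closure operator, and represent the failure of an until formula by a path that leaves one region without meeting another.
\end{abstract}

\section{Introduction}

Modal languages are a standard means of describing space. When the box is read as topological interior, the theory is remarkably simple. The valid formulas are those of $\mathsf{S4}$, the others are refuted in finite spaces, and it makes no difference whether one considers all spaces, metric spaces, or just the real line \cite{MT44}. The price is that only local properties can be stated. For example, one cannot say that a point lies in a safe zone whose entire perimeter is monitored.

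To describe such enclosures, Aiello and van Benthem introduced in 2002 a spatial counterpart of the temporal \emph{until} \cite{AvB02,Aie02}; see also the handbook chapter \cite{vBB07}. The formula $\phi\U\psi$ holds at $x$ if $x$ lies in an open set where $\phi$ holds and whose boundary satisfies $\psi$. The first questions about any such operator are what its valid laws are, and whether validity is decidable. These works give neither a complete calculus nor a decision procedure, and we know of none for arbitrary or for metric spaces. The operator quantifies over open sets, and the usual passage to finite topological models fails for it.

In this paper we answer both questions. Six axiom schemes and two rules are complete for the class of all topological spaces. One more scheme gives the logic of regular spaces, and two further ones give that of metric spaces (Theorem~\ref{thm:complete}). Satisfiability is \textsc{ExpTime}-complete over these three classes and over separable metric spaces (Theorem~\ref{thm:exptime}). Each of the four logics is the logic of a single space, and no two coincide (Theorems~\ref{thm:main} and~\ref{thm:strict}).

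The key idea is due to Ciancia, Latella, Loreti and Massink \cite{CLLM14}. To obtain an until operator suited to graphs, they give up idempotence of closure. An until formula then says that no path leads out of a region except through a barrier, and it can be evaluated by graph search. We use this idea to analyse the original, topological operator. The finite object that we extract from a topological model is a closure space with a non-idempotent closure, and negated until formulas are witnessed by paths in it. One change is essential: a path has to respect the until formulas of its first point, but not those of the points it visits later. Conversely, we turn such paths back into topological spaces, using spaces that have arbitrarily small clopen neighbourhoods and yet cannot be split between two given closed sets.

\paragraph{Related work.}
The operator of \cite{CLLM14} is a variant of the topological one, and the problem solved there is model checking on finite graphs. Completeness results are known for a different until-like operator, \emph{path reachability}, which asserts the existence of a continuous path. It was axiomatised over polyhedra and Alexandroff spaces in \cite{BBCFG24}. Gagarin and Fern\'andez-Duque \cite{GF26} axiomatised it over all spaces and proved decidability, using a finite auxiliary semantics and a tree unravelling. Our proof has the same overall plan. However, for path reachability with the closure modality they find that all spaces and metric spaces have the same logic, which is false here. Gagarin's thesis \cite{Gag26} contains these results and also studies a second until-like modality. We could not consult its text, so we do not compare its results on that modality with ours, and claim no priority where they overlap. Exponential-time completeness also arises for topological logics with connectedness predicates \cite{KPWZ10}.
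Our axioms (A3) and (A4) adapt familiar temporal axioms \cite{Bur82}, and the decision procedure is a type elimination in the style of Pratt \cite{Pra79}. The closure that we put on types is based on Veli\v cko's $\theta$-closure \cite{Vel68}. The spaces of Section~\ref{sec:spaces} are built from variants of the Tychonoff plank and corkscrew \cite{SS78}, from the classical example of a quasi-component that is not a component, and from Roy's space \cite{Roy68}.

\section{The topological until operator}

We write $\cl A$ for the closure of $A$. The boundary of an open set $A$ is $\partial A=\cl A\setminus A$. If $f$ is continuous and $A$ is open, then $\partial f^{-1}(A)\subseteq f^{-1}(\partial A)$.

Regular and hereditarily normal spaces are assumed to be $T_1$. Two sets are \emph{separated} if each misses the closure of the other. A $T_1$ space is hereditarily normal exactly when separated sets have disjoint open neighbourhoods. Metric spaces are hereditarily normal, and hereditarily normal spaces are regular \cite{Eng89}.

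\begin{definition}
Formulas are given by the grammar
\[\Phi::=p\mid\top\mid\lnot\Phi\mid\Phi\land\Phi\mid\Phi\U\Phi ,\]
where $p$ ranges over proposition letters. A \emph{model} is a topological space $X$ with a set $\sem p\subseteq X$ for each letter. Boolean connectives are interpreted as usual. A \emph{witness} of $\phi\U\psi$ is an open set $A$ with $A\subseteq\sem\phi$ and $\partial A\subseteq\sem\psi$, and $\sem{\phi\U\psi}$ is the union of all witnesses.
\end{definition}

The operator $\U$ binds more tightly than the binary Boolean connectives. We put $\square\phi=\phi\U\top$ and $\lozenge\phi=\lnot\square\lnot\phi$; these denote interior and closure. A formula is \emph{valid} in a class of spaces if it holds at every point of every model on a space of the class, and \emph{satisfiable} if it holds at some such point. The letter $\kappa$ ranges over four classes: $\Top$ (all spaces), $\Reg$ (regular spaces), $\Met$ (metrisable spaces) and $\Sep$ (separable metrisable spaces).

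\begin{example}
A finite union of clopen sets is closed, so $\lozenge(p\U\bot)\to p\U\bot$ is valid in finite spaces. It fails in the Cantor set when $p$ is false at exactly one point. Thus finite topological models do not suffice for any of the four classes.
\end{example}

\section{Closure spaces of types}

In this section we introduce the finite structures that take the place of finite topological models. Fix a finite set $\Sigma$ of formulas, closed under subformulas.

\begin{definition}
A \emph{type} is a set $t\subseteq\Sigma$ such that, for formulas in $\Sigma$: $\top\in t$; $\lnot\phi\in t$ iff $\phi\notin t$; $\phi\land\psi\in t$ iff $\phi,\psi\in t$; and $\phi\U\psi\in t$ implies $\phi\in t$. We write $s\preceq r$, and say that $r$ is \emph{above} $s$, if every until formula of $s$ belongs to $r$.
\end{definition}

In a model, the formulas of $\Sigma$ true at $x$ form a type $\tau(x)$. Until formulas denote open sets, so $x$ has a neighbourhood in which all types are above $\tau(x)$.

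Let $T$ be a set of types. For $D\subseteq T$, let $\up D$ and $\dn D$ be its upward and downward closure in $T$. The up-sets form a topology on $T$, with closure operator $\dn$. The operators that we need are instead
\[\mathcal C_Z(D)=D\cup\dn(\up D\cap Z)\qquad(Z\subseteq T).\]
Each of them makes $T$ a quasi-discrete closure space in the sense of \cite{CLLM14}, that is, it is the neighbourhood operator of a graph. Two types are adjacent in this graph when they have a common upper bound in $Z$. In general $\mathcal C_Z$ is not idempotent, and $\mathcal C_T$ is the $\theta$-closure of the finite topology. We record paths together with the upper bounds that they use.

\begin{definition}
A \emph{walk} in $T$ from $t$ is a sequence $t=s_0,r_0,s_1,r_1,\dots,s_n,r_n$ in $T$, with $n\ge0$, such that $s_j\preceq r_j$ for $j\le n$ and $s_{j+1}\preceq r_j$ for $j<n$. It \emph{avoids} $\psi$, in the sense of $\kappa$, if $\psi$ belongs to none of the following types:
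\begin{center}
\begin{tabular}{ll}
$\kappa=\Top$: & $s_1,\dots,s_n$;\\
$\kappa=\Reg$: & $s_1,\dots,s_n$, and $r_0$ if $n\ge1$;\\
$\kappa=\Met,\Sep$: & $s_1,\dots,s_n$ and $r_0,\dots,r_{n-1}$.
\end{tabular}
\end{center}
\end{definition}

\begin{definition}
A sequence of types $s_0,\dots,s_n$ is \emph{admissible} if, for all $\alpha\U\beta\in s_0$ and $j\le n$, either $\beta$ belongs to one of $s_1,\dots,s_j$, or $\alpha\U\beta\in s_j$. A walk is admissible if its sequence $s_0,\dots,s_n$ is.

A \emph{pivot} of an interval $[i,j]\subseteq[1,n]$ is an index $c\in[i,j]$ such that both $s_c,s_{c+1},\dots,s_j$ and $s_c,s_{c-1},\dots,s_i$ are admissible. A walk is \emph{tame} if every non-empty interval of $[1,n]$ has a pivot.
\end{definition}

\begin{definition}
A \emph{$\kappa$-way out} for $\phi\U\psi$ is an admissible walk that avoids $\psi$ and has $\phi\notin r_n$. For $\kappa=\Sep$ it must also be tame. The set $T$ is \emph{$\kappa$-saturated} if, for every $t\in T$ and every $\phi\U\psi\in\Sigma\setminus t$, there is a $\kappa$-way out for $\phi\U\psi$ from $t$ in $T$.
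\end{definition}

\begin{remark}
In a finite graph model, every point of a path is bound by its own until formulas. Here only the first point is bound, except in the separable case, where each interval must contain a point that is bound in both directions. The reason is that a separable metric space needs only countably many witnesses. In any interval, the point whose witnesses are enumerated first turns out to be a pivot.
\end{remark}

\begin{lemma}\label{lem:sep}
The set of types realised in a model on a separable metric space is $\Sep$-saturated.
\end{lemma}

For the other three classes, saturated sets will come from a calculus.

\section{A calculus for the until operator}

Different witnesses at a point may be useful in different directions. To combine them we use the \emph{guard}
\[\Gd(\chi,\psi)=(\lozenge\chi\to\chi\lor\psi)\U(\lozenge\chi\to\psi).\]
An open set $A$ is a witness of the guard exactly when
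\begin{equation}\label{eq:guard}
(\cl A\cap\cl\sem\chi)\setminus\sem\psi\ \subseteq\ A\cap\sem\chi .
\end{equation}
In particular, the part of $A$ that lies in $\sem\chi$ is then enclosed by $\psi$.

\begin{definition}
The calculus $\mathsf L_\Top$ has all propositional tautologies, modus ponens, the rule
\[\text{(Mon)}\qquad\frac{\phi\to\phi'\qquad\psi\to\psi'}{\phi\U\psi\to\phi'\U\psi'}\]
and the following schemes, in which $\chi=\square\theta$ and $\chi'=\square\theta'$:
\begin{align*}
\text{(A1)}\quad&\top\U\bot\\
\text{(A2)}\quad&\phi\U\psi\to\phi\\
\text{(A3)}\quad&\phi\U\psi\to(\phi\U\psi)\U(\psi\land\lozenge\phi)\\
\text{(A4)}\quad&\phi\U\psi\land\phi'\U\psi'\to(\phi\land\phi')\U\big((\psi\land\psi')\lor(\psi\land\phi')\lor(\phi\land\psi')\big)\\
\text{(A5)}\quad&\Gd(\chi,\psi)\land\Gd(\chi',\psi)\to\Gd(\chi\lor\chi',\psi)\\
\text{(A6)}\quad&\Gd(\chi,\psi)\land\big(\phi\land(\chi\lor\psi)\big)\U(\chi\lor\psi)\to(\phi\lor\theta)\U\psi .
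\end{align*}
The calculus $\mathsf L_\Reg$ adds the scheme
\[\text{(Reg)}\quad\square\phi\to\phi\U\phi .\]
The calculus $\mathsf L_\Met$ adds to $\mathsf L_\Reg$ the versions of (A5) and (A6) in which $\chi=\square\theta\land\lnot\psi$ and $\chi'=\square\theta'\land\lnot\psi$.
\end{definition}

\begin{proposition}\label{pro:sound}
$\mathsf L_\Top$ is sound for all spaces, $\mathsf L_\Reg$ for regular spaces, and $\mathsf L_\Met$ for hereditarily normal spaces.
\end{proposition}

For $t\subseteq\Sigma$, let $\hat t$ be the conjunction of the members of $t$ and of the negations of the members of $\Sigma\setminus t$. We call $t$ \emph{consistent} if $\lnot\hat t$ is not derivable. By (A2), every consistent $t$ is a type.

\begin{lemma}\label{lem:consistent}
For $\kappa\in\{\Top,\Reg,\Met\}$, the set of $\mathsf L_\kappa$-consistent types is $\kappa$-saturated.
\end{lemma}

The proof explores the closure space of types from each possible first step of a walk. If no way out is found, each explored region yields a guard. Axiom (A5) merges the guards, and (A6) turns the result into an until formula.

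\section{From types to spaces}\label{sec:spaces}

We now build, for each $\kappa$, one space in which every $\kappa$-saturated set can be realised. The building block is a \emph{probe}, along which walks are laid out. Probes are made from three ingredients.

\paragraph{Planks.} Let $\Omega$ be an uncountable set. The \emph{plank} has \emph{vertices} $(a,j)$ and \emph{edges} $(a,b,j)$, for $a,b\in\Omega$ and $j\in\mathbb Z$. The edge $(a,b,j)$ joins $(a,j)$ to $(b,j+1)$. Edges are isolated points. A basic neighbourhood of a vertex consists of the vertex and all but finitely many of its edges. The \emph{height} $h$ is $j$ at $(a,j)$ and $j+\frac12$ at $(a,b,j)$.

\paragraph{Roy's space.} Roy \cite{Roy68} constructed a metric space $\Delta$ with $\operatorname{ind}\Delta=0$ and $\operatorname{Ind}\Delta=1$. Thus $\Delta$ has a base of clopen sets, but it has disjoint closed sets $F_0,F_1$ such that no clopen set contains $F_0$ and misses $F_1$. Fix a continuous $f:\Delta\to[0,1]$ equal to $0$ on $F_0$ and to $1$ on $F_1$.

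\paragraph{Fans and webs.} Let $K_1,K_2,\dots$ be metrisable spaces with continuous maps $f_m:K_m\to[0,\infty)$. Their \emph{fan} is their topological sum together with an \emph{apex} $o$, whose basic neighbourhoods are
\[N_k=\{o\}\cup\bigcup_m\{y\in K_m\mid f_m(y)+1/m<1/k\}\qquad(k\ge1).\]
A \emph{web} on an interval of integers $[i,j]$, with $j\ge i-1$, is a space with a continuous height $h$ taking values in $(i-1,j+1)$. If $j=i-1$, it is the real interval $(i-1,i)$, with $h$ the identity. Otherwise, choose $c\in[i,j]$, a web $K'$ on $[i,c-1]$ and a web $K''$ on $[c+1,j]$. Take the fan of $K',K'',K',K'',\dots$, with every $f_m$ equal to $|h-c|$, and give its apex height $c$. There are finitely many webs on each interval. Each consists of countably many apexes and countably many real intervals.

\begin{definition}
The \emph{probe} $G=G_\kappa$ consists of a point $g$ and disjoint open \emph{pieces} $P_1,P_2,\dots$, with union $H$. It has a height $h:H\to\mathbb R$ and a base $N_1\supseteq N_2\supseteq\cdots$ of open neighbourhoods of $g$.
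\begin{itemize}
\item For $\Top$, the pieces are planks, and $N_k=\{g\}\cup\bigcup_{m\ge k}\{y\in P_m\mid h(y)<1\}$.
\item For $\Reg$, the pieces are planks, and $N_k=\{g\}\cup\bigcup_{m\ge k}\{y\in P_m\mid h(y)<-k\}$.
\item For $\Met$, the piece $P_m$ is a copy of $\Delta$ with $h=m\cdot f$.
\item For $\Sep$, the pieces list all webs on the intervals $[1,n]$, $n\ge0$, each infinitely often.
\end{itemize}
In the last two cases, $G$ is the fan of the pieces, with $f_m=h$ and apex $g$. For $\Sep$, let $H_0$ be the countable set of points of $H$ with rational height. For the other classes, let $H_0=H$.
\end{definition}

In every probe the pieces are clopen, $h<1$ on $N_1\cap H$, and each $N_k$ meets all but finitely many pieces. For each integer $j$, the subsets $\{h<j\}$ and $\{h>j\}$ of $H$ are open. The next lemma says that a neighbourhood of $g$ cannot stay low without having a boundary.

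\begin{lemma}\label{lem:escape}
Let $A\subseteq G$ be open, with $g\in A$, and let $n\ge1$. For all large $m$ (for $\Sep$, all large $m$ such that $P_m$ is a web on $[1,n]$), either $A\cap P_m$ has a point of height $>n$, or $\partial A\cap P_m$ has a point of height $\le n$. In the second case the height is an integer for $\Reg$, and a positive integer for $\Top$.
\end{lemma}

\begin{lemma}\label{lem:label}
Let $T$ be $\kappa$-saturated. For each $t\in T$ there is a labelling $\lambda_t:G\to T$, with $\lambda_t(g)=t$ and $t\in\lambda_t(H)$, such that:
\begin{enumerate}
\item[(a)] If $\alpha\U\beta\in\lambda_t(y)$, there is an open $V\ni y$ such that all labels on $V$ contain $\alpha\U\beta$ and all labels on $\partial V$ contain $\beta$. Moreover $N_1\subseteq V$ if $y=g$, and $V\subseteq P_m$ if $y\in P_m$.
\item[(b)] If $\phi\U\psi\in\Sigma\setminus t$, every open $A\ni g$ has a point whose label omits $\phi$, or a boundary point whose label omits $\psi$.
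\item[(c)] Every neighbourhood of a point $y\in H$ contains a point of $H_0$ with the same label as $y$.
\end{enumerate}
\end{lemma}

A labelled probe refutes the required formulas only at $g$. We therefore attach further probes at the points of $H_0$, and iterate.

\begin{definition}
Let $H^+$ be the set of non-empty finite words over $H$. The basic neighbourhoods of a word $wy$, where $y\in H$ and $w$ may be empty, are the sets
\[B(w,V,k)=\{wy'z_1\cdots z_l\mid y'\in V,\ l\ge0,\ z_1,\dots,z_l\in N_k\cap H\},\]
for $k\ge1$ and $V\subseteq H$ open with $y\in V$. The space $X_\kappa$ is the subspace of those words whose letters, except possibly the last, lie in $H_0$.
\end{definition}

\begin{lemma}\label{lem:space}
The sets $B(w,V,k)$ define a topology. The space $X_\Top$ is Hausdorff, $X_\Reg$ is regular, $X_\Met$ is metrisable, and $X_\Sep$ embeds in $\mathbb R^3$.
\end{lemma}

\begin{lemma}\label{lem:truth}
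Every member of a $\kappa$-saturated set is the type of a point in some model on $X_\kappa$.
\end{lemma}

We can now state the topological counterpart of the path characterisation of \cite{CLLM14}, and completeness.

\begin{theorem}\label{thm:main}
Let $\Sigma$ be the set of subformulas of $\phi_0$. For each of the four classes $\kappa$, the following are equivalent:
\begin{enumerate}
\item $\phi_0$ is satisfiable in the class $\kappa$;
\item $\phi_0$ belongs to a member of a $\kappa$-saturated set of types;
\item $\phi_0$ is satisfiable in $X_\kappa$.
\end{enumerate}
In particular, separable metric spaces and subspaces of $\mathbb R^3$ have the same valid formulas.
\end{theorem}

\begin{theorem}\label{thm:complete}
A formula is derivable
\begin{enumerate}
\item in $\mathsf L_\Top$ iff it is valid in all topological spaces, iff it is valid in all Hausdorff spaces;
\item in $\mathsf L_\Reg$ iff it is valid in all regular spaces;
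\item in $\mathsf L_\Met$ iff it is valid in all metric spaces, iff it is valid in all hereditarily normal spaces.
\end{enumerate}
\end{theorem}

\section{Deciding until formulas}

Theorem~\ref{thm:main} reduces satisfiability to a search in finite closure spaces. The procedure $\mathtt{Decide}_\kappa(\phi_0)$ is as follows.
\begin{enumerate}
\item Let $T$ be the set of all types over the set $\Sigma$ of subformulas of $\phi_0$.
\item While there are $t\in T$ and $\phi\U\psi\in\Sigma\setminus t$ with no $\kappa$-way out from $t$ in $T$, remove $t$ from $T$.
\item Accept if some remaining type contains $\phi_0$.
\end{enumerate}

\begin{lemma}\label{lem:algorithm}
$\mathtt{Decide}_\kappa$ can be run in time $2^{O(|\phi_0|)}$, and it accepts exactly the formulas satisfiable in the class $\kappa$.
\end{lemma}

\begin{theorem}\label{thm:exptime}
Satisfiability is \textsc{ExpTime}-complete over all topological spaces, over regular spaces, over metric spaces, and over separable metric spaces.
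\end{theorem}

\section{Comparing the four logics}

The following formulas reflect regularity, hereditary normality and the Lindel\"of property:
\begin{align*}
\Phi_1&=\ \square p\to p\U p,\\
\Phi_2&=\ \lozenge p\land\lnot\lozenge q\to(\lnot q)\U(\lozenge p\leftrightarrow\lozenge q),\\
\Phi_3&=\ (\lnot b\to p\U b\lor q\U b)\U\bot\ \land\ \square(p\land\lnot q)\ \to\ p\U b .
\end{align*}

\begin{theorem}\label{thm:strict}
$\Phi_1$ is valid in regular spaces, but not in all Hausdorff spaces. $\Phi_2$ is valid in metric spaces, but not in all regular spaces. $\Phi_3$ is valid in hereditarily Lindel\"of spaces, but not in all metric spaces.
\end{theorem}

So the four logics form a strictly increasing chain. Countable spaces and second countable spaces are hereditarily Lindel\"of, so $\lnot\Phi_3$ is satisfiable but has no model of either kind. The use of uncountable planks and of a non-separable metric space in Section~\ref{sec:spaces} is therefore not an artefact of the proof.

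\section{Conclusions and Future Work}

We have axiomatised the topological until operator over all spaces, regular spaces and metric spaces, and determined its complexity over these classes and over separable metric spaces. In each case the finite counterpart of a topological model is a closure space, and the class of spaces only affects which paths count as ways out.

Two questions remain. For separable metric spaces we have a decision procedure but no finite calculus; one would need axioms that express the existence of pivots. Also, our results cover the class of all subspaces of $\mathbb R^n$, for $n\ge3$, but not the space $\mathbb R^n$ itself. We do not know whether the logic of $\mathbb R^n$ is decidable for $n\ge2$.

\appendix
\section{Proofs}

\begin{proof}[Proof (of Lemma~\ref{lem:sep})]
Let $X$ be the model, let $x\in X$, and let $\phi\U\psi\in\Sigma\setminus\tau(x)$. Put $Y=X\setminus\sem\psi$.

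For each until formula $u\in\Sigma$, countably many witnesses of $u$ cover $\sem u$, by second countability. List all these sets as $A_1,A_2,\dots$. For every $y\in X$ choose $k(y)$ such that each until formula of $\tau(y)$ has a witness containing $y$ among $A_1,\dots,A_{k(y)}$. We may assume $k(y)\ge k(x)$. Choose an open $V_y\ni y$ in which all types are above $\tau(y)$ and such that, for $i\le k(y)$,
\begin{equation}\label{eq:small}
y\in A_i\implies V_y\subseteq A_i,\qquad y\notin\cl A_i\implies V_y\cap A_i=\emptyset .
\end{equation}
If $x\notin\sem{\square\phi}$, then $\phi$ fails at some $z\in V_x$, and $\tau(x),\tau(z)$ is a way out with $n=0$. So assume $x\in\sem{\square\phi}$.

A \emph{trail} is a sequence $x=y_0,z_0,y_1,\dots,z_{n-1},y_n$, with $n\ge1$, such that $y_{j+1}\in Y$ and $z_j\in Y\cap V_{y_j}\cap V_{y_{j+1}}$ for all $j<n$. Let $D\subseteq Y$ be the set of last points of trails. If $y\in D\cup\{x\}$ and $y'\in V_y\cap Y$, then appending $y',y'$ shows that $y'\in D$. If $y'\in Y$ and $y\in V_{y'}\cap D$, then appending $y,y'$ shows that $y'\in D$. Since $\{x\}$ is closed and $x\notin Y\setminus D$, it follows that $D\cup\{x\}$ and $Y\setminus D$ are separated. Take an open $O\supseteq D\cup\{x\}$ whose closure misses $Y\setminus D$.

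If $D\subseteq\sem{\square\phi}$, the boundary of $O\cap\sem{\square\phi}$ misses $Y$. This set is then a witness of $\phi\U\psi$ containing $x$, which is impossible. Hence some trail ends in a point $y_n\notin\sem{\square\phi}$. Pick $z_n\in V_{y_n}$ where $\phi$ fails, and put $s_j=\tau(y_j)$ and $r_j=\tau(z_j)$. This is a walk that avoids $\psi$ and has $\phi\notin r_n$.

Let $[i,j]\subseteq[0,n]$, and let $c\in[i,j]$ minimise $k(y_c)$. For $\alpha\U\beta\in s_c$, take a witness $A\ni y_c$ among the first $k(y_c)$ listed sets. Suppose that $l,l'\in[i,j]$ are consecutive, in either order, and $y_l\in A$. Since $V_{y_l}$ meets $V_{y_{l'}}$, (\ref{eq:small}) gives $y_{l'}\in\cl A$. So either $\beta\in s_{l'}$, or $y_{l'}\in A$ and $\alpha\U\beta\in s_{l'}$. By induction, $s_c,\dots,s_j$ and $s_c,\dots,s_i$ are admissible. Thus the walk is tame. Taking $[i,j]=[0,n]$ and $c=0$ shows that it is admissible.
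\end{proof}

\begin{proof}[Proof (of Proposition~\ref{pro:sound})]
The rules and (A2) are immediate. For (A1), use the whole space. For (A3), a witness of $\phi\U\psi$ lies in $\sem{\phi\U\psi}$, and its boundary lies in $\cl\sem\phi$. For (A4), intersect the two witnesses: a boundary point of the intersection lies on both boundaries, or on the boundary of one witness and inside the other. For (Reg), take an open neighbourhood whose closure lies in $\sem\phi$.

For (A5) and (A6), put $Y=X\setminus\sem\psi$. We claim that there is an open $O\subseteq\sem\theta$ with
\[O\cap Y=\sem\chi\cap Y,\qquad \cl O\cap Y=\cl\sem\chi\cap Y .\]
If $\chi=\square\theta$, take $O=\sem\chi$. Suppose that $\chi=\square\theta\land\lnot\psi$ and $X$ is hereditarily normal. The sets $\sem\chi$ and $E=Y\setminus\cl\sem\chi$ are separated, because the open set $\sem{\square\theta}$ contains the first and misses the second. Take an open set containing $\sem\chi$ whose closure misses $E$, and let $O$ be its intersection with $\sem{\square\theta}$. This proves the claim.

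By (\ref{eq:guard}), an open $A$ is a witness of $\Gd(\chi,\psi)$ iff $\cl A\cap\cl O\cap Y\subseteq A\cap O$. Choose $O'$ in the same way for $\chi'$. The same criterion then holds for $\chi'$ with $O'$, and for $\chi\lor\chi'$ with $O\cup O'$.

For (A5), let $A,A'\ni x$ be witnesses of the two guards, and put
\[B=(A\cap A')\cup(A\cap O)\cup(A'\cap O').\]
Let $z\in\cl B\cap\cl(O\cup O')\cap Y$. Whichever of the three parts of $B$ has $z$ in its closure, we get $z\in\cl A\cap\cl O$ or $z\in\cl A'\cap\cl O'$. Hence $z$ lies in $A\cap O$ or in $A'\cap O'$, and so in $B\cap(O\cup O')$. Thus $B\ni x$ is a witness of $\Gd(\chi\lor\chi',\psi)$.

For (A6), let $A\ni x$ be a witness of the guard, and let $N\ni x$ be a witness of the other conjunct. Then $N\subseteq\sem\phi$ and $\cl N\cap Y\subseteq O$. Put $B=A\cap(N\cup O)$, so that $x\in B\subseteq\sem{\phi\lor\theta}$. Every $z\in\cl B\cap Y$ lies in $\cl A\cap\cl O$, hence in $A\cap O\subseteq B$. Therefore $\partial B\subseteq\sem\psi$.
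\end{proof}

\begin{proof}[Proof (of Lemma~\ref{lem:consistent})]
Let $T$ be the set of consistent types, and write $\vdash$ for derivability in $\mathsf L_\kappa$. We identify $D\subseteq T$ with the formula $\bigvee_{s\in D}\hat s$. By propositional logic, $\vdash T$, Boolean operations on subsets agree with the connectives, and each $\sigma\in\Sigma$ is provably equivalent to $[\sigma]=\{s\in T\mid\sigma\in s\}$. By (Mon), provably equivalent formulas can be interchanged in any context.

For a set $I\subseteq\Sigma$ of until formulas, define
\begin{align*}
\In(I)&=\{s\in T\mid I\subseteq s\},\\
\Ok(I)&=\{s\in T\mid \text{for all }\alpha\U\beta\in I,\ \alpha\U\beta\in s\text{ or }\beta\in s\},\\
\Bd(I)&=\{s\in\Ok(I)\mid\beta\in s\text{ for some }\alpha\U\beta\in I\}.
\end{align*}
Note that $\Ok(I)\setminus\Bd(I)\subseteq\In(I)\subseteq\Ok(I)$.

\medskip\noindent\emph{Step 1: intersecting witnesses.} For $t\in T$ and $I\subseteq t$,
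\begin{equation}\label{eq:cap}
\vdash\hat t\to\In(I)\U\Bd(I).
\end{equation}
For $I=\emptyset$ this is (A1). To add $u=\alpha\U\beta\in t$, note that $\vdash\hat t\to u\U\beta$ by (A3), and apply (A4). The sets $\Bd(I)\cap[\beta]$, $\Bd(I)\cap[u]$ and $\In(I)\cap[\beta]$ are all included in $\Bd(I\cup\{u\})$, so (Mon) completes the induction.

If $I$ consists of all until formulas of $t$, then $\In(I)=\up t$, so $\vdash\hat t\to\square\up t$. With (A2), this gives $\vdash O\leftrightarrow\square O$ for every up-set $O$. Applying this to the complement of $\dn D$ gives
\begin{equation}\label{eq:down}
\vdash\lozenge D\to\dn D\qquad(D\subseteq T).
\end{equation}

Now fix $t\in T$ and $\phi\U\psi\in\Sigma$ with no $\kappa$-way out from $t$. We derive $\hat t\to\phi\U\psi$. As $t$ is consistent, this yields $\phi\U\psi\in t$, as required. Put $Y=T\setminus[\psi]$. Let $Z=Y$ if $\kappa=\Met$, and $Z=T$ otherwise. Call a walk from $t$ \emph{good} if it is admissible, avoids $\psi$, and has $n\ge1$. An \emph{entry} is a type that occurs as $s_1$ in a good walk.

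\medskip\noindent\emph{Step 2: exploring from an entry.} Let $e$ be an entry. Among the good walks with $s_1=e$, choose one for which
\[I=\{\alpha\U\beta\in t\mid\beta\text{ belongs to none of }s_1,\dots,s_n\}\]
is minimal. By admissibility, $s_1,\dots,s_n\in\In(I)$. Consider the graph of $\mathcal C_Z$ restricted to $Y\cap\Ok(I)$, and let $D$ be the connected component of $s_n$. It contains $e$.

Take a path in $D$ starting at $s_n$, and cut it at its first member of $\Bd(I)$, if there is one. Append it to the chosen walk, using upper bounds from $Z$ in place of $r_n$ and after it, and ending with any type above the last member. The result is good: the until formulas of $t$ outside $I$ impose no further condition, and the new members lie in $\In(I)$, except possibly the last, which lies in $\Ok(I)$. By minimality of $I$, the path never meets $\Bd(I)$. Hence $D\cap\Bd(I)=\emptyset$, and every member of $D$ is the last type $s_{n'}$ of a good walk. Since there is no way out, $\up D\subseteq[\phi]$.

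Put $\theta_e=\up D$ and $E_e=\theta_e\cap Z$. Then $D\subseteq E_e$ and $\dn E_e=\mathcal C_Z(D)$. As $D$ is a component,
\[\dn E_e\cap Y\cap\Ok(I)\ \subseteq\ D\ \subseteq\ E_e\setminus\Bd(I).\]
Together with (\ref{eq:down}), this gives
\[\vdash\In(I)\to(\lozenge E_e\to E_e\lor\psi),\qquad\vdash\Bd(I)\to(\lozenge E_e\to\psi).\]
By (\ref{eq:cap}) and (Mon), $\vdash\hat t\to\Gd(E_e,\psi)$.

\medskip\noindent\emph{Step 3: merging the guards.} Let $\theta=\bigcup_e\theta_e$ and $E=\bigcup_eE_e=\theta\cap Z$, where $e$ ranges over the entries. Then $\theta\subseteq[\phi]$, and $E$ contains all entries. For every up-set $O$, the set $O\cap Z$ is provably equivalent to $\square O\land\lnot\psi$ if $\kappa=\Met$, and to $\square O$ otherwise. Unions of up-sets are up-sets, so the appropriate version of (A5) can be applied repeatedly, giving
\[\vdash\hat t\to\Gd(E,\psi).\]
If there are no entries, this follows from (A1), since $\vdash\lnot\lozenge\emptyset$ by (\ref{eq:down}).

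\medskip\noindent\emph{Step 4: the first step of a walk.} There is no way out with $n=0$, so $\up t\subseteq[\phi]$. Every $s\in\up t\cap Y$ is an entry, by the walk $t,s,s,s$. Thus $\up t\subseteq E\cup[\psi]$. We claim that
\begin{equation}\label{eq:first}
\vdash\hat t\to\big(\phi\land(E\lor\psi)\big)\U(E\lor\psi).
\end{equation}
For $\Reg$ and $\Met$, this follows from $\vdash\hat t\to\square\up t$ by (Reg) and (Mon). For $\Top$, let $J$ be the set of until formulas of $t$. By (\ref{eq:cap}), (A3), (A2) and (\ref{eq:down}),
\[\vdash\hat t\to(\up t)\U(\Bd(J)\cap\dn\up t).\]
A member of $\Bd(J)\cap\dn\up t\cap Y$ lies in $\Ok(J)$ and has a common upper bound with $t$, so it is an entry. This proves (\ref{eq:first}).

Finally, Step 3, (\ref{eq:first}) and the appropriate version of (A6) give $\vdash\hat t\to(\phi\lor\theta)\U\psi$. Since $\theta\subseteq[\phi]$, we obtain $\vdash\hat t\to\phi\U\psi$.
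\end{proof}

\begin{proof}[Proof (of Lemma~\ref{lem:escape})]
Choose $k$ with $N_k\subseteq A$, and let $m>\max(k,n)$. In a plank, edges are isolated, so boundary points are vertices. For $\Top$, all points of $P_m$ of height $<1$ lie in $A$. This proves the last sentence of the lemma. Now suppose that $\partial A\cap P_m$ has no point of height $\le n$. We find a point of $A\cap P_m$ of height $>n$.

\medskip\noindent\emph{Planks.} The set $A$ contains all vertices of $P_m$ of some height $\le0$. Suppose that it contains infinitely many vertices $(a_1,j),(a_2,j),\dots$ of height $j<n$. For each $i$, only finitely many $b$ have $(a_i,b,j)\notin A$. So for all but countably many $b$, all the edges $(a_i,b,j)$ lie in $A$. For these $b$, the vertex $(b,j+1)$ lies in $\cl A$, and hence in $A$. By induction $A$ contains a vertex of height $n$. Being open, it contains an edge of height $n+\frac12$.

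\medskip\noindent\emph{The other pieces.} Suppose that $A\cap P_m$ misses the open set $\{h>n\}$. Then it has no boundary point there either, so it is clopen in $P_m$. It contains $\{h<\varepsilon\}\cap P_m$, where $\varepsilon=1/k-1/m>0$. For $\Met$, it therefore contains $F_0$ and misses $F_1$, on which $h=m>n$. This contradicts the choice of $F_0,F_1$.

For $\Sep$, the contradiction comes from the following claim: if a clopen subset $C$ of a web on $[i,j]$ contains $\{h<i-1+\varepsilon\}$ for some $\varepsilon>0$, then $\sup h(C)=j+1$. For a real interval this is connectedness. Consider a fan of copies of $K'$ and $K''$, with apex of height $c$. By induction, $C$ has points of height arbitrarily close to $c$ in every copy of $K'$. So the apex lies in $\cl C=C$. As $C$ is open, it contains $\{h<c+\varepsilon'\}$ in some copy of $K''$, for some $\varepsilon'>0$. The induction hypothesis for $K''$ proves the claim.
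\end{proof}

\begin{proof}[Proof (of Lemma~\ref{lem:label})]
For each until formula in $\Sigma\setminus t$, choose a way out from $t$. Assign these walks to disjoint infinite sets of pieces, leaving at least one piece free. Assign the walk $t,t$ to all the free pieces.

For $\Sep$, a way out is assigned only to copies of one web on $[1,n]$. This web is obtained by always choosing $c$ to be a pivot of the current interval in the recursive definition, which is possible by tameness.

Put $\lambda_t(g)=t$. On a piece carrying the walk $s_0,r_0,\dots,s_n,r_n$, put
\[\lambda_t(y)=\begin{cases}
r_0&\text{if }h(y)<1,\\
s_j&\text{if }h(y)=j\in\{1,\dots,n\},\\
r_j&\text{if }j<h(y)<j+1\text{ for an integer }1\le j<n,\\
r_n&\text{if }h(y)>n.
\end{cases}\]
For $n=0$ this is constantly $r_0$. In particular, the free pieces have label $t$. Property (c) is trivial unless $\kappa=\Sep$. In that case apexes lie in $H_0$, and labels are constant on each real interval, so (c) holds.

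\medskip\noindent\emph{Property (a) at $g$.} Let $u=\alpha\U\beta\in t$. In each piece, take the set $\{h<j\}$, where $j\in\{1,\dots,n\}$ is least with $\beta\in s_j$. If there is no such $j$, take the whole piece. Let $V$ be the union of these sets with $\{g\}$. It contains $N_1$ and is open. In a piece of the first kind, the labels on $V$ are above types among $s_0,\dots,s_{j-1}$, which contain $u$ by admissibility. The boundary of $V$ there lies in $\{h=j\}$, which has label $s_j$. In a piece of the second kind, all labels contain $u$ and there is no boundary.

\medskip\noindent\emph{Property (a) at $y\in P_m$.} Let $u=\alpha\U\beta\in\lambda_t(y)$. Suppose $\kappa\ne\Sep$. The labelling is locally constant at $y$, unless $h(y)=j\in\{1,\dots,n\}$. In that case the labels on $\{j-1<h<j+1\}\cap P_m$ are above $s_j$. So $y$ has a neighbourhood on which all labels contain $u$. Both $\Delta$ and the plank have a base of clopen sets; for the plank, note that two vertices share at most one edge. We can therefore take $V$ clopen.

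Suppose $\kappa=\Sep$. If the piece has a constant label, take $V=P_m$. Otherwise, note that every web used in building $P_m$ is clopen in $G$, since the summands of a fan are clopen in it. If $y$ lies in a real interval, take that interval. If $y$ is the apex of a web $K$ on $[i,j]$, its height $c$ is a pivot of $[i,j]$. Let $j'$ be the least index in $[c+1,j]$ with $\beta\in s_{j'}$, or $j+1$ if there is none. Let $i'$ be the greatest such index in $[i,c-1]$, or $i-1$ if there is none. Take $V=\{z\in K\mid i'<h(z)<j'\}$. Since $c$ is a pivot, $u\in s_l$ for $i'<l<j'$, and every label on $V$ is above one of these types. A boundary point of $V$ lies in $K$ and has height $i'$ or $j'$. The heights $i-1$ and $j+1$ do not occur in $K$, so its label contains $\beta$.

\medskip\noindent\emph{Property (b).} Consider the way out chosen for $\phi\U\psi$, and a piece $P_m$ carrying it, with $m$ large. If $n=0$, then $A$ meets $P_m$, whose label $r_0$ omits $\phi$. If $n\ge1$, apply Lemma~\ref{lem:escape}. A point of height $>n$ has label $r_n$, which omits $\phi$. The label of the boundary point given by the lemma is among $s_1,\dots,s_n$ for $\Top$, and among these and $r_0$ for $\Reg$. For $\Met$ and $\Sep$, it is among $s_1,\dots,s_n,r_0,\dots,r_{n-1}$. In each case it omits $\psi$.
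\end{proof}

\begin{proof}[Proof (of Lemma~\ref{lem:space})]
The basic neighbourhoods of a word are closed under finite intersections. If $v=v'z\in B(w,V,k)$ has length greater than $|w|+1$, then $B(v',N_k\cap H,k)\subseteq B(w,V,k)$. So each basic set contains a basic neighbourhood of each of its points, and we have a topology.

Pad every word with infinitely many copies of $g$, and write $v_i$ for the $i$-th letter of $v$. The maps $v\mapsto v_i$ from $H^+$ to $G$ are continuous and separate points. The plank is $T_1$ with a clopen base, and the pieces are clopen, so $G_\Top$ and $G_\Reg$ are Hausdorff. Hence so are $X_\Top$ and $X_\Reg$. In $G_\Reg$ we have $\cl N_{k+1}\subseteq N_k$. For $V\subseteq H$ clopen in $G$, continuity of the letters gives $\cl B(w,V,k+1)\subseteq B(w,V,k)$. So $X_\Reg$ is regular.

\medskip\noindent\emph{Fans are metrisable.} Choose a compatible metric $\rho_m$ on $K_m$ with $|f_m(y)-f_m(y')|\le\rho_m(y,y')$, by adding the left-hand side to any compatible metric. Put $\nu(o)=0$, and $\nu(y)=f_m(y)+1/m$ for $y\in K_m$. For $y\neq y'$, let $d(y,y')$ be $\min\{\rho_m(y,y'),\nu(y)+\nu(y')\}$ if both points lie in one $K_m$, and $\nu(y)+\nu(y')$ otherwise. The triangle inequality follows from $\nu(y)\le\rho_m(y,y')+\nu(y')$. Balls of radius less than $1/m$ around points of $K_m$ are $\rho_m$-balls, and $N_k$ is the open ball of radius $1/k$ around $o$. So $d$ is a compatible metric. In particular, webs are metrisable, and so are $G_\Met$ and $G_\Sep$.

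\medskip\noindent\emph{A metric on words.} Let $d$ be this metric on $G$, so that $\nu(y)=d(y,g)$. If the words $v,w$ first differ at position $i$, put
\[\delta(v,w)=\max\big(\{d(v_i,w_i)\}\cup\{\nu(v_j),\nu(w_j)\mid j>i\}\big),\]
and put $\delta(v,v)=0$. For the triangle inequality, let $x$ be a third word. If $x$ differs from $v$ and $w$ before position $i$, then $\nu(v_j)\le\delta(v,x)$ and $\nu(w_j)\le\delta(x,w)$ for all $j\ge i$, which suffices. Otherwise,
\[d(v_i,w_i)\le d(v_i,x_i)+d(x_i,w_i)\le\delta(v,x)+\delta(x,w),\]
and by symmetry we may assume $x_i\ne w_i$. For $j>i$, both $\nu(w_j)$ and $\nu(x_j)$ are then at most $\delta(x,w)$. Moreover $\nu(v_j)\le\delta(v,x)+\nu(x_j)$, since either $d(v_j,x_j)$ or $\nu(v_j)$ is at most $\delta(v,x)$. So $\delta$ is a metric.

If $1/k<\nu(y)$, the open $\delta$-ball of radius $1/k$ around $wy$ is $B(w,V,k)$, where $V$ is the open $d$-ball of radius $1/k$ around $y$. Hence $\delta$ induces the topology of $H^+$.

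\medskip\noindent\emph{The separable case.} Here $H$ is a countable union of points and compact arcs, and $H_0$ is countable. The maps $y\mapsto wy$ are continuous and injective, so $X_\Sep$ is also a countable union of points and compact arcs. It is therefore separable. We use two classical theorems \cite{HW41}. A separable metric space that is a countable union of closed sets of dimension at most $1$ has dimension at most $1$. A separable metric space of dimension at most $1$ embeds in $\mathbb R^3$. Together they give the embedding.
\end{proof}

\begin{proof}[Proof (of Lemma~\ref{lem:truth})]
Let $T$ be $\kappa$-saturated and $t_0\in T$. Label the empty word by $t_0$, and put $\ell(wy)=\lambda_{\ell(w)}(y)$. Some one-letter word has label $t_0$, since $t_0\in\lambda_{t_0}(H)$. Let a letter $p$ hold at $x\in X_\kappa$ iff $p\in\ell(x)$. We show by induction that $\sigma\in\Sigma$ holds at $x$ iff $\sigma\in\ell(x)$. Only the case of $u=\phi\U\psi$ needs an argument. Write $x=wy$.

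\medskip\noindent\emph{Suppose $u\notin\ell(x)$,} and let $A\ni x$ be a witness of $u$. By Lemma~\ref{lem:label}(c), there is $y'\in H_0$ such that $x'=wy'$ lies in $A$ and $\ell(x')=\ell(x)$. Define $\iota:G\to X_\kappa$ by $\iota(g)=x'$ and $\iota(z)=x'z$ for $z\in H$. This map is continuous, and $\ell\circ\iota=\lambda_{\ell(x)}$. By the induction hypothesis, all labels on the open set $\iota^{-1}(A)\ni g$ contain $\phi$, and all labels on its boundary contain $\psi$. This contradicts Lemma~\ref{lem:label}(b).

\medskip\noindent\emph{Suppose $u\in\ell(x)$.} Let $V$ be the set given by Lemma~\ref{lem:label}(a) for $\lambda_{\ell(w)}$, the point $y$ and $u$. For each $t\in T$ containing $u$, let $V_t\supseteq N_1$ be the set given for $\lambda_t$, the point $g$ and $u$. Let $A\subseteq H^+$ be the least set such that
\[z\in V\implies wz\in A,\qquad v\in A\text{ and }z\in V_{\ell(v)}\cap H\implies vz\in A .\]
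Inductively, all labels on $A$ contain $u$, so the definition makes sense, and all these labels contain $\phi$. Since every $V_t$ contains $N_1$, the set $A$ includes $B(w,V,1)$, and it includes $B(v,V_{\ell(v)}\cap H,1)$ for every $v\in A$. So $A$ is open. Note that $A$ is closed under taking prefixes of length greater than $|w|$.

Let $v=v'z\in\cl A\setminus A$. Choose $k$ with $N_k\cap V=\emptyset$, which is possible as $V$ lies in a single piece. If $|v|\le|w|$, then $B(v',H,k)$ misses $A$, because every word of $A$ has a letter from $V$ at position $|w|+1$. So $|v|>|w|$. For every open $W\subseteq H$ containing $z$, the set $B(v',W,1)$ meets $A$. Taking a prefix, we find $z'\in W$ with $v'z'\in A$. Hence either $v'=w$ and $z\in\cl V$, or $v'\in A$ and $z\in\cl V_{\ell(v')}$. As $v\notin A$, the point $z$ lies on the boundary of the respective set. So $\psi\in\lambda_{\ell(v')}(z)=\ell(v)$.

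By the induction hypothesis, $A\cap X_\kappa$ is a witness of $u$ containing $x$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:main})]
Assume 1. For $\Sep$, Lemma~\ref{lem:sep} gives 2. For the other classes, $\phi_0$ is $\mathsf L_\kappa$-consistent by Proposition~\ref{pro:sound}. It therefore belongs to a consistent type, and Lemma~\ref{lem:consistent} gives 2. Lemma~\ref{lem:truth} shows that 2 implies 3. Lemma~\ref{lem:space} shows that 3 implies 1, and gives the last statement.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:complete})]
Soundness is Proposition~\ref{pro:sound}. If $\phi$ is not derivable in $\mathsf L_\kappa$, then $\lnot\phi$ belongs to a consistent type over its subformulas. By Lemmas~\ref{lem:consistent} and~\ref{lem:truth}, $\phi$ fails in $X_\kappa$. By Lemma~\ref{lem:space}, this space is Hausdorff, regular or metrisable, respectively.
\end{proof}

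\begin{proof}[Proof (of Lemma~\ref{lem:algorithm})]
A way out in a set of types is also a way out in any larger set. So no member of a saturated set is ever removed. The final set is saturated, and correctness follows from Theorem~\ref{thm:main}. There are at most $2^{|\Sigma|}$ types, so it remains to test for a way out for $\phi\U\psi$ from $t$ in time $2^{O(|\Sigma|)}$.

A \emph{segment} is a sequence $r_0,s_1,r_1,\dots,s_n,r_n$ in $T$, with $n\ge 0$, in which each $s_j$ is below its two neighbours. Call it \emph{allowed} if
\begin{itemize}
\item every $s_j$ omits $\psi$;
\item for $\Met$ and $\Sep$, the types $r_0,\dots,r_{n-1}$ omit $\psi$;
\item for $\Sep$, every non-empty interval of $[1,n]$ has a pivot.
\end{itemize}
The allowed segments are generated from single types by forming $W'sW''$ from allowed segments $W',W''$ and a type $s$, under these conditions: $s$ omits $\psi$ and is below its two neighbours; for $\Met$ and $\Sep$, the last type of $W'$ omits $\psi$; for $\Sep$, the position of $s$ is a pivot of the whole segment. Indeed, such a position is also a pivot of every interval containing it, and every other interval lies within $W'$ or $W''$.

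For $u=\alpha\U\beta\in\Sigma$, look at the first of $s_1,\dots,s_n$ that contains $\beta$ or omits $u$. The \emph{forward effect} of the segment on $u$ is \emph{release} if this type contains $\beta$, \emph{violate} if it does not, and \emph{pass} if there is no such type. Then $s,s_1,\dots,s_n$ is admissible iff no until formula of $s$ is violated. Define the \emph{backward effect} in the same way from $s_n,\dots,s_1$. The \emph{profile} of a segment consists of $r_0$, $r_n$ and all its effects.

There are at most $|T|^2\cdot9^{|\Sigma|}$ profiles. The conditions for forming $W'sW''$, and the profile of the result, depend only on $s$ and on the profiles of $W'$ and $W''$. So the profiles of allowed segments are computed by a least fixed point iteration in time $2^{O(|\Sigma|)}$. A way out exists iff some type of $T$ above $t$ omits $\phi$, or some allowed segment has the following properties: $t\preceq r_0$; $\phi\notin r_n$; no until formula of $t$ is violated forwards; and, for $\Reg$, $\psi\notin r_0$.
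\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:exptime})]
The upper bound is Lemma~\ref{lem:algorithm}. For the lower bound, we use that it is \textsc{ExpTime}-hard to decide whether a formula of the basic modal logic $\mathsf K$ holds at all worlds of some non-empty Kripke model \cite{Spa93,CL94}. By filtration, the model can be taken finite. Write $\blacksquare$ for the Kripke box. After naming subformulas by fresh letters, we may assume that the formula is
\[\xi=\gamma\land\bigwedge_i(p_i\leftrightarrow\blacksquare q_i),\]
with $\gamma$ propositional. Take fresh letters $e$ and $a_j$, for $j\in\mathbb Z_3$, and put
\[\boxdot_j\sigma=(a_j\lor e)\U\big(a_{j-1}\lor(a_{j+1}\land\sigma)\big).\]
Let $\eta$ say that exactly one of $e,a_0,a_1,a_2$ holds and that, for each $j$,
\[a_j\to\gamma\land\boxdot_j\top\land\bigwedge_i(p_i\leftrightarrow\boxdot_jq_i).\]
The reduction maps $\xi$ to $a_0\land\eta\U\bot$.

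Suppose that $\xi$ holds throughout a finite Kripke model $(W,R)$. Form the graph on $W\times\mathbb Z_3$ with an edge between $(w,j)$ and $(w',j+1)$ whenever $wRw'$. Realise it as a one-dimensional polyhedron, which belongs to all four classes. Let $(w,j)$ satisfy $a_j$ and the letters true at $w$, and let the interior points of edges satisfy only $e$. If $\sigma$ holds at $(w',j+1)$ for all successors $w'$ of $w$, then the open star of $(w,j)$ is a witness of $\boxdot_j\sigma$. Conversely, a witness containing $(w,j)$ has no boundary point inside an edge. It therefore contains all open edges at $(w,j)$, and has their other ends on its boundary. So $\boxdot_jq_i$ holds at $(w,j)$ iff $\blacksquare q_i$ holds at $w$. Hence $\eta$ holds everywhere, and $a_0\land\eta\U\bot$ is satisfied.

Now suppose that $a_0\land\eta\U\bot$ holds at a point of an arbitrary space. Restricting to a clopen subspace preserves truth, so we may assume that $\eta$ holds everywhere. Take as worlds the points satisfying some $a_j$. If $x$ satisfies $a_j$, let $xRy$ iff $y$ satisfies $a_{j+1}$ and every $q_l$ for which $x$ satisfies $p_l$. Then $p_i$ implies $\blacksquare q_i$.

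Suppose that $x$ satisfies $a_j\land\lnot p_i$. Choose witnesses containing $x$ of $\boxdot_j\top$, and of $\boxdot_jq_l$ for each $p_l$ true at $x$, and let $A$ be their intersection. A point of $\partial A$ lies on the boundary of one of these witnesses, so it satisfies $a_{j-1}\lor a_{j+1}$. It thus lies outside all of them, and hence on all their boundaries. Since $A$ is not a witness of $\boxdot_jq_i$, some $y\in\partial A$ satisfies $a_{j+1}\land\lnot q_i$. Then $xRy$, so $\blacksquare q_i$ fails at $x$. Hence $\xi$ holds at all worlds.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:strict})]
$\Phi_1$ is an instance of (Reg). In $G_\Top$, put $\sem p=\{g\}\cup\{h<1\}$. Then $\square p$ holds at $g$, and $p\U p$ fails there by Lemma~\ref{lem:escape} with $n=1$.

For $\Phi_2$, the sets $S=\sem{\lozenge p\land\lnot\lozenge q}$ and $S'=\sem{\lozenge q\land\lnot\lozenge p}$ are separated. In a metric space, take an open $O\supseteq S$ whose closure misses $S'$. Then $O\setminus\sem{\lozenge q}$ contains $S$, and its boundary misses $S\cup S'$, so it is the required witness. In $G_\Reg$, interpret $p$ and $q$ by the disjoint closed sets $\{g\}\cup\{h\le1\}$ and $\{h\ge2\}$. At every vertex, exactly one of $\lozenge p$ and $\lozenge q$ holds. By Lemma~\ref{lem:escape} with $n=2$, $\Phi_2$ fails at $g$.

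Suppose that the antecedent of $\Phi_3$ holds at a point $x$ of a hereditarily Lindel\"of space. Restricting to a clopen subspace, we may assume that $Y=\sem{\lnot b}$ is covered by witnesses $A_1,A_2,\dots$ of $p\U b$ and $B_1,B_2,\dots$ of $q\U b$, possibly empty. Put
\[O=\bigcup_n\Big(A_n\setminus\bigcup_{m<n}\cl B_m\Big),\qquad O'=\bigcup_n\Big(B_n\setminus\bigcup_{m\le n}\cl A_m\Big).\]
These sets are open and disjoint. They cover $Y$, because no point of $Y$ lies on the boundary of any $A_n$ or $B_n$. Let $N\ni x$ be open with $N\subseteq\sem{p\land\lnot q}$. Then $O\cup N$ lies in $\sem p$ and misses $O'\subseteq\sem q$. Its boundary misses $O\cup O'$, so it is a witness of $p\U b$ containing $x$.

Finally, in $G_\Met$ put $\sem b=\{g\}$, $\sem p=\{g\}\cup\{h<2\}$ and $\sem q=\{h>1\}$. Every point of $H$ has a clopen neighbourhood inside $\sem p$ or inside $\sem q$, and $N_1\subseteq\sem{p\land\lnot q}$. So the antecedent of $\Phi_3$ holds at $g$. By Lemma~\ref{lem:escape} with $n=2$, the formula $p\U b$ fails there.
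\end{proof}

\end{document}
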